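\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Tr}{\mathsf{T}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fin}{f_{\mathrm{in}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{Div}

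\begin{document}
\title[The mass density controls the Landau equation]{The mass density controls blow-up for the Landau equation with hard potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a rapidly decaying solution of the spatially inhomogeneous Landau equation with hard potentials ($0<\gamma\le 1$) on $\R^3$ remains bounded, with every polynomial velocity weight, as long as its mass density belongs to $L^q_tL^\infty_x$ for some $q>\frac{5-\gamma}{5-3\gamma}$. This is the entire subcritical range for the scaling that preserves the equation and the total energy. The data may be large and may contain vacuum, and no bound is assumed on the energy density, the entropy density or any higher moment. On the torus, a solution with bounded mass density can be continued as long as the mass carried by bounded velocities stays bounded below.

For hard potentials the mass density bounds none of the coefficients of the equation, so the main task is to exclude a transfer of energy to infinite velocities. We do this by counting the collisions between fast particles, using Serre's compensated integrability and an $H$-theorem localized to a velocity shell.
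\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega$ be $\R^3$ or $\T^3$. The Landau equation for a distribution $f(t,x,v)\ge0$, with $x\in\Omega$ and $v\in\R^3$, is
\begin{equation}\label{e.landau}
\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(\bar a\nabla_vf-\bar bf)=\bar a:D_v^2f+\bar cf .
\end{equation}
The coefficients are the convolutions in velocity $\bar a=a*f$, $\bar b=b*f$ and $\bar c=c*f$, where
\[
a(z)=|z|^{\gamma}\big(|z|^2I-z\otimes z\big),\qquad b(z)=-2|z|^\gamma z,\qquad c(z)=2(\gamma+3)|z|^\gamma .
\]
Throughout the paper $\gamma\in(0,1]$, which is the range of hard potentials.

Chaturvedi \cite{Ch23} proved that \eqref{e.landau} has a unique local solution for large regular data. It is open whether such solutions are global. A basic step toward this question is to find which physical quantities must become singular when a solution does. The existing criteria require pointwise control of several of them, always including the energy density or a stronger quantity. We show that it is enough to control the mass density
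\[
\rho(t,x)=\int_{\R^3}f(t,x,v)\dd v .
\]

We work with \emph{regular} solutions on $[0,T)$. These are classical solutions with rapid decay in $v$ and finite moments on each compact subinterval; see Section~\ref{s.notation}. This assumption is qualitative and says nothing about the limit $t\to T$.

\begin{theorem}\label{t.main}
Let $\gamma\in(0,1]$, $\Omega=\R^3$ and $T<\infty$. Let $f$ be a regular solution of \eqref{e.landau} on $[0,T)$ with $f(0)=\fin$. Suppose that
\begin{equation}\label{e.hyp}
\int_0^T\norm{\rho(t)}_{L^\infty_x}^q\dd t<\infty\qquad\text{for some }q>q_\gamma:=\frac{5-\gamma}{5-3\gamma}.
\end{equation}
Then for every $m\ge0$,
\begin{equation}\label{e.main}
f(t,x,v)\le C_m\jap v^{-m}\qquad\text{on }[0,T)\times\Omega\times\R^3 .
\end{equation}
The constant $C_m$ depends only on $m,\gamma,q,T$, the integral in \eqref{e.hyp}, and finitely many of the norms $\norm{\jap v^k\fin}_{L^1\cap L^\infty}$.
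\end{theorem}

In particular, if $\rho$ is bounded, then the energy density, the entropy density and all higher moments are bounded above. This is in contrast with the compressible Euler equations, where Guderley's converging shock \cite{Gu42} has unbounded energy density at bounded mass density.

The exponent $q_\gamma$ is dictated by scaling. The transformation
\[
f\mapsto\mu^{-1-3\gamma}f(\mu^{5-\gamma}t,\mu^{3-\gamma}x,\mu^{-2}v)
\]
preserves \eqref{e.landau}, the total energy, and the norm of $\rho$ in $L^{q_\gamma}_tL^\infty_x$. For hard spheres, $q_1=2$.

\begin{corollary}\label{c.main}
Let $f$ be a regular solution on $[0,T)\times\R^3\times\R^3$, with $T<\infty$.
\begin{enumerate}
\item If $\jap v^mf$ is unbounded for some $m$, then $\limsup_{t\to T}(T-t)^{1/q}\norm{\rho(t)}_{L^\infty}=\infty$ for every $q>q_\gamma$.
\item If \eqref{e.hyp} holds and $\fin>0$, then $f$ extends to a locally H\"older continuous function on $(0,T]\times\R^3\times\R^3$.
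\end{enumerate}
\end{corollary}

On the torus, fast particles return to the same region many times. Our proof then needs some slow gas to be present everywhere.

\begin{theorem}\label{t.torus}
Let $\gamma\in(0,1]$, $\Omega=\T^3$ and $T<\infty$. Let $f$ be a regular solution on $[0,T)$. Suppose that there are $\rho_0,\rho_1>0$ and $R_1\ge1$ such that, for all $(t,x)$,
\begin{equation}\label{e.hyptorus}
\rho_0\le\int_{|v|\le R_1}f\dd v\le\int_{\R^3}f\dd v\le\rho_1 .
\end{equation}
Then \eqref{e.main} holds, all derivatives of $f$ are bounded on $[T/2,T)$, and $f$ extends as a classical solution beyond $T$.
\end{theorem}

The lower bound in \eqref{e.hyptorus} follows from a lower bound on $\rho$ and an upper bound on the energy density. Hence \eqref{e.hyptorus} is weaker than the usual hypotheses of conditional regularity.

\subsection{Related works}\

\textbf{Existence for hard potentials.} The spatially homogeneous theory is due to Desvillettes--Villani \cite{DV00}. In the inhomogeneous case, the local result \cite{Ch23} was extended to irregular periodic data by Snelson--Taylor \cite{ST24}. The non cut-off Boltzmann equation was treated by Li--Li--Xu \cite{LLX26}. Global solutions are known near Maxwellians \cite{Guo02} and near vacuum \cite{Ch22}.

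\textbf{Conditional regularity.} The closest earlier result is that of Snelson \cite{Sn20}, which builds on \cite{GIMV19,CSS18}. He obtains Gaussian bounds and smoothness for $\gamma\in(0,1]$, assuming two-sided bounds on $\rho$ and pointwise upper bounds on the energy density, the entropy density and the moment of order $2+\gamma$. Theorem~\ref{t.torus} derives all these hypotheses from \eqref{e.hyptorus}.

For soft potentials, continuation criteria were given in \cite{HST19,HST20,SS23,GH25}. For the non cut-off Boltzmann equation, Imbert--Silvestre \cite{IS22} assume bounds on mass, energy and entropy, and Fern\'andez-Real--Ros-Oton--Weidner \cite{FRW25} assume bounds on mass, pressure and a moment. Golding--Henderson--Silvestre \cite{GHS26} study continuation in terms of weighted $L^\infty$ norms of $f$, which are the norms bounded in \eqref{e.main}.

\textbf{Singularities.} For $\gamma\in(\sqrt3,2]$, Bedrossian--Chen--Gualdani--Ji--Vicol--Yang \cite{BCGJVY26} constructed solutions of \eqref{e.landau} that follow an Euler implosion and blow up. See \cite{JSWZZ26} for the cut-off Boltzmann equation. The mass density is unbounded in these examples. By \cite{GHS26}, the known smooth implosions cannot be used in this way when $\gamma<\sqrt3$. Theorem~\ref{t.main} makes no assumption on the form of a possible singularity.

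\textbf{Methods.} Compensated integrability is due to Serre \cite{Se18,Se19}, who applied it to the Euler, Boltzmann and Vlasov equations. In one space dimension, the conservation laws were used to count collisions by Bony \cite{Bo87}, and Cercignani \cite{Ce95} combined this with entropy dissipation. Section~\ref{s.errors} follows the same principle in three dimensions, one velocity shell at a time. The moment computation in Lemma~\ref{l.povzner} is as in \cite{DV00}, and the use of collision spheres for $f\otimes f$ is as in \cite{GS25}. The last step is a De Giorgi iteration in the spirit of \cite{GIMV19}.

\subsection{Future directions}
Our results are conditional and do not decide global regularity. We also leave the following questions open.
\begin{enumerate}
\item \textbf{The critical exponent.} We do not reach $q=q_\gamma$. For $\gamma=1$, scaling suggests the larger family of conditions $\rho\in L^q_tL^p_x$ with $\frac2q+\frac3p\le1$.
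\item \textbf{Derivatives near vacuum.} On $\R^3$ the diffusion degenerates as $|x|\to\infty$. We do not prove that \eqref{e.main} bounds the global Sobolev norm used in \cite{Ch23}.
\item \textbf{The torus.} We do not know whether the lower bound in \eqref{e.hyptorus} can be removed.
\end{enumerate}

\subsection{Paper organization}
Section~\ref{s.diff} describes the argument, and Section~\ref{s.notation} fixes notation. Section~\ref{s.setup} identifies the error terms in the moment estimate and states the compensated integrability inequality. Section~\ref{s.coeff} contains the estimates for $\bar a$ and $\bar c$. The error terms are bounded in Section~\ref{s.errors}, and the theorems are proved in Section~\ref{s.put}.

\section{Difficulties with hard potentials and proof strategy}\label{s.diff}
This section is heuristic and is not used in the proofs. For simplicity we take $\gamma=1$ and $\rho\le1$.

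\subsection{Collisions between fast particles}
A fast particle loses energy when it meets a much slower one. High moments can therefore grow only through pairs of comparable speeds. If $n_V(t,x)$ is the density of particles with $|v|\sim V$, the growth of the $k$-th moment is governed by
\[
\sum_{V\text{ dyadic}}V^k\iint Vn_V^2\dd x\dd t .
\]
The bound $n_V\le1$ loses one power of $V$. This is the moment loss of \cite{Ch23}, which is absorbed there for a short time by a decreasing exponential weight.

\subsection{The gain from transport}
By conservation of energy, the particles of speed $V$ have total mass $m_V\lesssim V^{-2}$. At density one they fill a ball of radius $m_V^{1/3}$, which they cross in time $m_V^{1/3}/V$. This suggests
\[
\iint Vn_V^2\dd x\dd t\lesssim m_V^{4/3}\lesssim V^{-2/3}m_V ,
\]
and the loss becomes a gain. Serre's inequality proves an estimate of this form from the balance of mass and momentum alone, provided that the velocities at each point are spread in all three directions.

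\subsection{Beams}
The velocities need not be spread, since two opposite beams can overlap along a thin tube. Such a configuration dissipates a large amount of entropy. The global $H$-theorem is too weak to exploit this, because we need bounds proportional to $m_V$.

We therefore localize the entropy to the shell $|v|\sim V$, and to values of $f$ between two powers of $V$. This costs a factor $\log V$, which the gain above absorbs. The larger values of $f$ are handled by an $L^2$ estimate.

\subsection{From moments to pointwise bounds}
The coefficient $\bar c$ is not bounded by $\rho$, so the $L^2$ estimate is not immediate. For each collision partner $v_*$, however, the diffusion acts on the spheres centered at $v_*$. We show that this controls $\bar c$ in every $L^p$ estimate, up to a moment of $f$.

Once all moments and all $L^p$ norms are bounded, a De Giorgi iteration gives \eqref{e.main}. Its gain of integrability again comes from Serre's inequality, which allows the ellipticity to degenerate at vacuum.

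\section{Notations and spaces}\label{s.notation}
We write $\jap v=\sqrt{1+|v|^2}$, $\Tr=\partial_t+v\cdot\nabla_x$ and $\nabla=\nabla_v$. In integrals over two velocities,
\[
z=v-v_*,\qquad g_*=g(v_*),\qquad \nabla g_*=(\nabla g)(v_*),\qquad \ee=\max(\jap v,\jap{v_*}),
\]
and $a,b,c$ are evaluated at $z$. Note that $|z|\le2\ee$.

\textbf{Regular solutions.} We put
\[
M_k(t)=\iint\jap v^kf\dd v\dd x .
\]
A nonnegative classical solution on $[0,T)$ is called regular if the following holds for every $k$ and every $T'<T$. The function $M_k$ is bounded on $[0,T']$, and the products of $\jap v^k$ with $f$, $\partial_tf$, $\nabla_xf$, $\nabla f$ and $D^2_vf$ are continuous and bounded on $[0,T']\times\Omega\times\R^3$. For such solutions $M_2$ is constant.

\textbf{The threshold speed.} Let
\[
A(t)=1+\norm{\rho(t)}_{L^\infty},\qquad \sigma=\frac{q-1}{\gamma},\qquad R(t)=A(t)^\sigma .
\]
In the setting of Theorem~\ref{t.main}, the condition $q>q_\gamma$ is equivalent to $\sigma>\frac2{5-3\gamma}$. In the setting of Theorem~\ref{t.torus}, $A$ is bounded, and we take $q=1+\gamma$, so that $\sigma=1$. In both cases,
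\begin{equation}\label{e.AR}
AR^\gamma=A^q\in L^1(0,T),\qquad A\le R^3 .
\end{equation}
From now on $f$ satisfies the hypotheses of one of these two theorems.

\textbf{Constants.} Implicit constants may depend on the quantities listed in Theorem~\ref{t.main}, on the constants in \eqref{e.hyptorus}, and on the exponents $k$ and $p$ below. They do not depend on $t$ or on the parameters $V,Z,K,v_0,\ell,j$ introduced later.

\section{Set-up for the estimates}\label{s.setup}
Let $\cL\varphi=\bar a:D_v^2\varphi+2\bar b\cdot\nabla\varphi$. This is the adjoint of $g\mapsto\bar a:D^2_vg+\bar cg$. Let $\Phi$ be convex, $C^1$ and piecewise $C^2$ on $[0,\infty)$, with $\Phi(0)=0$. For smooth $\varphi(v)$ whose derivatives grow at most polynomially, the chain rule gives
\begin{equation}\label{e.chain}
\int\varphi\,\Tr\Phi(f)\dd v+\int\varphi\,\Phi''(f)\,\bar a\nabla f\cdot\nabla f\dd v
=\int\Big[\Phi(f)\cL\varphi+\varphi\,\bar c\,\big(f\Phi'(f)-\Phi(f)\big)\Big]\dd v .
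\end{equation}
For $\varphi\ge0$ this identity can be integrated over $x\in\Omega$. On $\R^3$ one inserts a cut-off in $x$ and uses the sign of the second term and the finiteness of the moments.

\subsection{The moment inequality}
Fix $k\ge12$. For $V\in\{1,2,4,\dots\}$ let $\Sigma_V=\{V\le\jap v\le2kV\}$. For $Z>0$ define
\begin{align*}
\cD(t)&=\iiint|z|^{1+\gamma}\ee^{k-1}ff_*\dd v\dd v_*\dd x,\\
\cP_V[Z](t)&=\frac1V\iiint_{v,v_*\in\Sigma_V,\ |z|\ge Z}|z|^{1+\gamma}ff_*\dd v\dd v_*\dd x .
\end{align*}
The quantities $\cP_V$ are the error terms that we have to bound.

\begin{lemma}\label{l.povzner}
We have
\[
\frac{\dd}{\dd t}M_k+\cD\le CA^qM_k+C\sum_VV^k\,\cP_V[R].
\]
\end{lemma}
\begin{proof}
Use \eqref{e.chain} with $\Phi(f)=f$ and $\varphi=\jap v^k$, and symmetrize in $v$ and $v_*$. Since $a:v\otimes v=|z|^\gamma|v\times v_*|^2$ and $|z|^2-2z\cdot v=|v_*|^2-|v|^2$, we get $M_k'=\frac12\iiint|z|^\gamma\mathcal Kff_*$, where
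\[
\mathcal K=-2k\big(\jap v^{k-2}-\jap{v_*}^{k-2}\big)\big(\jap v^2-\jap{v_*}^2\big)+k(k-2)|v\times v_*|^2\big(\jap v^{k-4}+\jap{v_*}^{k-4}\big).
\]
If $\min(\jap v,\jap{v_*})\le\ee/k$, then
\[
\mathcal K\le\big(-2k(1-k^{-2})^2+2\big)\ee^k\le-2|z|\ee^{k-1}.
\]
For all pairs, $|\mathcal K|\lesssim|z|^2\ee^{k-2}\lesssim|z|\ee^{k-1}$. Hence $M_k'+\cD$ is bounded by a constant times the part of $\cD$ that comes from pairs with $\min(\jap v,\jap{v_*})>\ee/k$.

Each of these pairs lies in $\Sigma_V\times\Sigma_V$ for some $V$. Those with $|z|\ge R$ give the sum in the statement. For $|z|<R$ we have $|z|^{1+\gamma}\ee^{k-1}\le2R^\gamma(\jap v^k+\jap{v_*}^k)$, so these contribute at most $4AR^\gamma M_k=4A^qM_k$.
\end{proof}

\subsection{Compensated integrability}
We use the following theorem in space-time.

\begin{theorem}[Serre \cite{Se18,Se19}]\label{t.serre}
Let $S\in L^1(\R^4)$ take values in the nonnegative symmetric $4\times4$ matrices. If its row-wise divergence is a finite measure, then
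\[
\int_{\R^4}(\det S)^{1/3}\le C\norm{\Div S}_{\mathcal M(\R^4)}^{4/3},
\]
where $C$ is an absolute constant.
\end{theorem}

\begin{lemma}\label{l.ci}
Let $t_1<T$, $V>0$ and $v_0\in\R^3$. Let $G(t,x,v)\ge0$ be $C^1$ and supported in $|v-v_0|\le C_0V$. Put
\[
\xi=\Big(1,\frac{v-v_0}V\Big)\in\R^4,\qquad S=\int\xi\otimes\xi\,G\dd v,\qquad\bar m=\sup_{t\le t_1}\norm{G(t)}_{L^1}.
\]
Let $s(t)=\norm{\int\xi\,\Tr G\dd v}_{L^1_x}$ if $\Omega=\R^3$, and add $V\norm{G(t)}_{L^1}$ to this if $\Omega=\T^3$. Then
\[
V\int_0^{t_1}\!\!\int_\Omega(\det S)^{1/3}\dd x\dd t\le C(C_0)\,\bar m^{1/3}\Big(\bar m+\int_0^{t_1}s\dd t\Big).
\]
\end{lemma}
\begin{proof}
By a Galilean change of variables we may take $v_0=0$. We may also assume that $0<\bar m<\infty$ and $\int s<\infty$. Split $[0,t_1]$ into at most $1+\bar m^{-1}\int s$ intervals $I$ with $\int_Is\le\bar m$.

In the variables $(Vt,x)$ we have $\Div S=V^{-1}\int\xi\,\Tr G\dd v$. On $\R^3$, apply Theorem~\ref{t.serre} to $\mathbf 1_IS$. Its divergence, including the jumps at the endpoints of $I$, has mass at most $C\bar m$. On $\T^3$, extend $S$ periodically and multiply it also by a compactly supported cut-off in $x$ that equals $1$ on a period cell. The derivative of the cut-off contributes $CV\int_I\norm G_{L^1}\dd t\le C\bar m$.

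In both cases $V\int_I\int_\Omega(\det S)^{1/3}\le C\bar m^{4/3}$. Summing over the intervals proves the lemma.
\end{proof}

Let $N=\int G\dd v$. Where $N>0$, let $\bar v=N^{-1}\int vG\dd v$. Then
\begin{equation}\label{e.det}
\det S=N\det\Gamma,\qquad\Gamma=V^{-2}\int(v-\bar v)\otimes(v-\bar v)\,G\dd v .
\end{equation}

\section{Estimates for the coefficients}\label{s.coeff}
The next two statements concern a fixed point $(t,x)$ with $\rho>0$. Their norms and integrals are taken in the velocity variable.

\begin{lemma}\label{l.ell}
There is an absolute constant $c_0>0$ such that, for all $v$,
\[
\bar a(v)\ge c_0\,\rho\,\min\bigg\{1,\ \frac{\rho^3}{\norm f_{L^2}^2\int\jap vf}\bigg\}^{3/2}I .
\]
\end{lemma}
\begin{proof}
By homogeneity we may assume $\rho=1$. Let $R_0=4\int\jap vf$, so that $B_{R_0}$ carries mass at least $3/4$. For a unit vector $n$, let $d(v_*)$ be the distance from $v_*$ to the line $v+\R n$. Then $n\cdot an=|z|^\gamma d^2\ge d^{2+\gamma}$.

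By Cauchy--Schwarz, the set $\{d\le h\}\cap B_{R_0}$ carries mass at most $\norm f_{L^2}(2\pi h^2R_0)^{1/2}$. This is at most $1/4$ for $h=\min\{1,(32\pi R_0\norm f_{L^2}^2)^{-1/2}\}$. Hence $n\cdot\bar an\ge h^3/2$.
\end{proof}

\begin{proposition}\label{p.cbar}
Let $p\ge2$, $g=f^{p/2}$ and $\varepsilon>0$. For any $R\ge1$,
\[
\int\bar c\,g^2\le\varepsilon\int\bar a\nabla g\cdot\nabla g+C_{p,\varepsilon}\Big(\rho R^\gamma\int f^p+\rho^pR^{-3p}\int\jap v^{6p}f\Big).
\]
\end{proposition}
\begin{proof}
Every term is homogeneous of degree $p+1$ in $f$, so we may assume $\rho=1$. Put
\[
y=\int f^p,\qquad D=\int\bar a\nabla g\cdot\nabla g=\iint|z|^\gamma|z\times\nabla g|^2f_*,\qquad\delta=\int_{|v|\ge R/2}f .
\]
We must bound $\iint|z|^\gamma g^2f_*$. The region $|z|\le R$ contributes at most $R^\gamma y$.

\emph{Step 1: the angular variables.} On the unit sphere,
\[
\norm\phi_{L^2}^2\le\varepsilon\norm{\nabla_\omega\phi}_{L^2}^2+C_\varepsilon\norm\phi_{L^1}^2 .
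\]
Apply this to $\phi(\omega)=g(v_*+r\omega)$, for which $|\nabla_\omega\phi|=|z\times\nabla g|$. We obtain
\begin{equation}\label{e.sph}
\iint_{|z|\ge R}|z|^\gamma g^2f_*\le\varepsilon D+C_\varepsilon\int f_*\int_R^\infty r^\gamma G(r)^2\dd r\dd v_*,
\end{equation}
where $G(r)=r\int_{\Sph^2}g(v_*+r\omega)\dd\omega$.

\emph{Step 2: the radial variable.} The identity $\int_0^\infty|(r\phi)'|^2\dd r=\int_0^\infty r^2|\phi'|^2\dd r$ gives $\norm{G'}_{L^2}\lesssim\norm{\nabla g}_{L^2}$. On $(R,\infty)$ we have $1\le r^\gamma\le r$, and $\norm G_{L^\infty}\lesssim\norm{G'}_{L^2}^{2/3}\norm G_{L^1}^{1/3}$. Therefore
\[
\int_R^\infty r^\gamma G^2\dd r\lesssim\norm{\nabla g}_{L^2}^{2/3}\Big(\int_{|z|\ge R}g\dd v\Big)^{4/3}.
\]
For any set $E$, H\"older's inequality and $\int_Ef\le1$ give
\[
\Big(\int_Eg\Big)^2\le\Big(\int_Ef\Big)^{\frac p{p-1}}y^{\frac{p-2}{p-1}}\le y^{\frac{p-2}{p-1}}\int_Ef .
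\]
The partners with $|v_*|\ge R/2$ have mass $\delta$, and for them we take $E=\R^3$. For the other partners, $|z|\ge R$ implies $|v|\ge R/2$, and we take $E=\{|v|\ge R/2\}$. The last term of \eqref{e.sph} is thus at most
\[
C_\varepsilon\norm{\nabla g}_{L^2}^{2/3}\Big(\delta\,y^{\frac{p-2}{p-1}}\Big)^{2/3}
\le\varepsilon\lambda\norm{\nabla g}_{L^2}^2+C_\varepsilon\lambda^{-1/2}\delta\,y^{\frac{p-2}{p-1}} .
\]
Here we choose $\lambda$ to be the lower bound of Lemma~\ref{l.ell}, so that $\lambda\norm{\nabla g}_{L^2}^2\le D$.

\emph{Step 3: the remainder.} Let $\mu_j=\int\jap v^jf\ge1$. Since $\norm f_{L^2}^2\le y^{1/(p-1)}$, we have $\lambda^{-1/2}\lesssim\mu_1^{3/4}(1+y^{3/(4p-4)})$. By Young's inequality and $\delta\le1$,
\[
\lambda^{-1/2}\delta\,y^{\frac{p-2}{p-1}}\lesssim\delta\mu_1^{3/4}\Big(y^{1-\frac1{p-1}}+y^{1-\frac1{4(p-1)}}\Big)\lesssim y+\delta\mu_1^{3p}.
\]
Finally, the inequalities of Chebyshev and Jensen give $\delta\mu_1^{3p}\lesssim R^{-3p}\mu_{3p}^2\le R^{-3p}\mu_{6p}$. Since $\varepsilon$ is arbitrary, the proof is complete.
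\end{proof}

With $\Phi(f)=f^p$ and $\varphi=1$, the identity \eqref{e.chain} gives
\[
\frac{\dd}{\dd t}\iint f^p+\frac{4(p-1)}p\iint\bar a\nabla g\cdot\nabla g=(p-1)\iint\bar c\,g^2 .
\]
We apply Proposition~\ref{p.cbar} with $R=R(t)$ and $\varepsilon=4/p$. By \eqref{e.AR},
\begin{equation}\label{e.Lp}
\frac{\dd}{\dd t}\norm f_{L^p_{x,v}}^p\lesssim A^q\norm f_{L^p_{x,v}}^p+M_{6p}\qquad(2\le p<\infty).
\end{equation}

\section{Bounding the error terms}\label{s.errors}
We keep $k\ge12$ fixed and define
\[
X(t)=\sup_{\tau\le t}\Big(M_k(\tau)+\norm{f(\tau)}_{L^2_{x,v}}^2\Big)+\int_0^t\cD(\tau)\dd\tau .
\]
This is finite for $t<T$ because $f$ is regular. The aim of this section is the following estimate.

\begin{proposition}\label{p.error}
There are $\eta>0$ and $V_1\ge2$ such that, for all dyadic $V\ge V_1$ and all $t<T$,
\[
\int_0^t\cP_V[R]\dd\tau\lesssim V^{-k-\eta}X(t).
\]
\end{proposition}

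Let $V\ge2$. Choose a smooth function $\chi(v)\in[0,1]$ that equals $1$ on $\Sigma_V$, is supported in $\Sigma_V'=\{V/2\le\jap v\le4kV\}$, and satisfies $|D^j\chi|\lesssim V^{-j}$ for $j=1,2$. Define
\begin{gather*}
m_V=\int_\Omega\int_{\Sigma_V'}f,\qquad
\cR_V=\iiint_{v\in\Sigma_V'}\Big(\frac{|z|^{1+\gamma}}V+\frac{|z|^{2+\gamma}}{V^2}\Big)ff_*,\\
r=V^{-5}+(f-V^{k+2})_+,\qquad
\cE_V=V^\gamma\iiint_{v,v_*\in\Sigma_V'}f\,r_* .
\end{gather*}
Recall that $M_2$ is constant, that $\ee\ge V/2$ for $v\in\Sigma_V'$, and that $(f-V^{k+2})_+\le V^{-k-2}f^2$. These facts give
\begin{equation}\label{e.basic}
\begin{gathered}
m_V\lesssim\min\{V^{-2},V^{-k}X\},\qquad\cR_V\lesssim V^{-k}\cD,\\
\cE_V\lesssim V^{\gamma-2}m_V+AV^{\gamma-k-2}\norm f_{L^2_{x,v}}^2\lesssim AV^{-k-1}X .
\end{gathered}
\end{equation}

\subsection{A localized \texorpdfstring{$H$}{H}-theorem}
Let $\theta$ be the indicator function of $\{V^{-5}<f<V^{k+2}\}$. Put
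\[
\kappa(z)=\frac{|z|}{|z|+V},\qquad\cJ_V=\iiint\kappa\,\chi^2\theta\,\frac{a\nabla f\cdot\nabla f}f\,f_* .
\]

\begin{lemma}\label{l.entropy}
We have $\int_0^t\cJ_V\dd\tau\lesssim(\log V)\,V^{-k}X(t)$.
\end{lemma}
\begin{proof}
Define $\Phi$ by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(f)=\theta/f$. Then $0\le\Phi(f)\lesssim f\log V$, and
\[
\beta:=f\Phi'(f)-\Phi(f)=\big(\min\{f,V^{k+2}\}-V^{-5}\big)_+ .
\]
In particular $\nabla\beta=\theta\nabla f$ and $0\le f-\beta\le r$.

Let $\tilde a=(1-\kappa)a$. Using \eqref{e.chain} with $\varphi=\chi^2$, we get
\begin{equation}\label{e.ent1}
\frac{\dd}{\dd t}\iint\chi^2\Phi(f)+\cJ_V+\tilde\cJ\le C(\log V)\cR_V+\iiint c\,\chi^2\beta f_*,
\end{equation}
where $\tilde\cJ=\iiint\chi^2\theta f^{-1}f_*\,\tilde a\nabla f\cdot\nabla f$. The last integral in \eqref{e.ent1} is not bounded by $\cR_V$, because of the pairs with $|z|\ll V$. We cancel it against $\tilde\cJ$.

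Let
\[
W=\chi\theta\sqrt{f_*/f}\,\nabla f-\chi_*\theta_*\sqrt{f/f_*}\,\nabla f_* .
\]
Expanding $\frac12\iiint\tilde aW\cdot W\ge0$ and integrating by parts gives
\[
\tilde\cJ\ge\iiint\chi\chi_*\,\tilde a\nabla\beta\cdot\nabla\beta_*=\sum_{i,j}\iiint\beta\beta_*\,\partial_{v_i}\partial_{v_{*j}}(\chi\chi_*\tilde a_{ij}).
\]
The kernel $\tilde a$ is locally $C^{1,1}$, and a direct computation gives
\[
\nabla_z\cdot\tilde a=(1-\kappa)b,\qquad\tilde c:=-\sum_{i,j}\partial_{z_i}\partial_{z_j}\tilde a_{ij}=2(\gamma+3-\kappa)(1-\kappa)|z|^\gamma .
\]
The terms in which a derivative falls on $\chi$ or $\chi_*$ are bounded by $C\cR_V$. Hence $\tilde\cJ\ge\iiint\tilde c\,\chi\chi_*\beta\beta_*-C\cR_V$.

Now write
\[
c\chi^2\beta f_*-\tilde c\chi\chi_*\beta\beta_*
=\chi\beta\Big[c(\chi-\chi_*)f_*+(c-\tilde c)\chi_*f_*+\tilde c\chi_*(f_*-\beta_*)\Big].
\]
Since $|\chi-\chi_*|\lesssim|z|/V$ and $|c-\tilde c|\lesssim|z|^{1+\gamma}/V$, the first two terms integrate to at most $C\cR_V$. The third integrates to at most $C\cE_V$. Thus \eqref{e.ent1} implies
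\[
\frac{\dd}{\dd t}\iint\chi^2\Phi(f)+\cJ_V\lesssim(\log V)\cR_V+\cE_V .
\]
We integrate in time and use \eqref{e.basic} and $A\in L^1(0,T)$.
\end{proof}

\subsection{From the collision rate to a determinant}
Let $S_V$ be the tensor of Lemma~\ref{l.ci} for $G=\chi^2f$ and $v_0=0$.

\begin{lemma}\label{l.pair}
For all $Z>0$ and $K\ge1$,
\[
\cP_V[Z]\lesssim KZ^{\gamma-1}A^{2/3}\,V\!\int_\Omega(\det S_V)^{1/3}\dd x+\frac{\cJ_V+\cR_V}K+\cE_V .
\]
\end{lemma}
\begin{proof}
Let
\[
h=\chi\Big(\min\{f,V^{k+2}\}^{1/2}-V^{-5/2}\Big)_+ .
\]
Then $h^2\le\chi^2f$ everywhere, and $f\le2h^2+2r$ on $\Sigma_V$. On $\Sigma_V\times\Sigma_V$ it follows that $ff_*\le4h^2h_*^2+4fr_*+2rf_*$. Hence
\begin{equation}\label{e.pair1}
\cP_V[Z]\lesssim\frac1V\iiint_{|z|\ge Z}|z|^{1+\gamma}h^2h_*^2+\cE_V .
\end{equation}

For a unit vector $n$, we have $\Delta_{\Sph^2}(\omega\cdot n)^2=2-6(\omega\cdot n)^2$. Multiply by $\phi^2$, integrate by parts and use Young's inequality. This gives, for $\phi\in H^1(\Sph^2)$,
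\begin{equation}\label{e.uncert}
\int_{\Sph^2}\phi^2\le(K+3)\int_{\Sph^2}(\omega\cdot n)^2\phi^2+\frac1K\int_{\Sph^2}|\nabla_\omega\phi|^2 .
\end{equation}

Fix $(t,x)$. For fixed $v+v_*$ and $|z|$, regard $\phi=hh_*$ as a function of $\omega=z/|z|$. Then
\[
|z|^\gamma|\nabla_\omega\phi|^2\le h_*^2\,a\nabla h\cdot\nabla h+h^2\,a\nabla h_*\cdot\nabla h_* .
\]
Multiply \eqref{e.uncert} by $|z|^{1+\gamma}/V$ and integrate in the remaining variables. Since $\gamma\le1$,
\begin{equation}\label{e.pair2}
\frac1V\iint_{|z|\ge Z}|z|^{1+\gamma}h^2h_*^2
\lesssim\frac{KZ^{\gamma-1}}V\iint(z\cdot n)^2h^2h_*^2+\frac1K\iint\frac{|z|}Vh_*^2\,a\nabla h\cdot\nabla h .
\end{equation}

In the last integral both velocities lie in $\Sigma_V'$, so $|z|/V\lesssim\kappa$. Moreover,
\[
a\nabla h\cdot\nabla h\lesssim\chi^2\theta\,\frac{a\nabla f\cdot\nabla f}f+\frac{|z|^{2+\gamma}}{V^2}f\,\mathbf 1_{\Sigma_V'} .
\]
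After integration in $x$, the last term of \eqref{e.pair2} is therefore at most $CK^{-1}(\cJ_V+\cR_V)$.

For the other term, let $N$ and $\Gamma$ be as in \eqref{e.det}. We are free to choose $n$ at each $(t,x)$, and we take an eigenvector of $\Gamma$ with the smallest eigenvalue. Then
\[
\iint(z\cdot n)^2h^2h_*^2\le2V^2N\,n\cdot\Gamma n\le2V^2N(\det\Gamma)^{1/3}=2V^2N^{2/3}(\det S_V)^{1/3}.
\]
Since $N\le\rho\le A$, the lemma follows from \eqref{e.pair1} and \eqref{e.pair2}.
\end{proof}

\subsection{Proof of Proposition \ref{p.error}}
Write $X=X(t)$. With $\xi=(1,v/V)$ we have $\int\xi\,\Tr(\chi^2f)\dd v=\int f\cL(\chi^2\xi)\dd v$, and the $L^1_x$ norm of this is at most $C\cR_V$. We apply Lemma~\ref{l.ci} and \eqref{e.basic}, using $\bar m\lesssim V^{-2}$ in the factor $\bar m^{1/3}$. This gives
\begin{equation}\label{e.count}
V\int_0^t\!\!\int_\Omega(\det S_V)^{1/3}\lesssim V^{-2/3}\Big(V^{-k}X+\mathbf 1_{\{\Omega=\T^3\}}V\int_0^tm_V\dd\tau\Big).
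\end{equation}

\emph{Case 1: $\Omega=\R^3$.} We take $Z=R(\tau)$. Note that $\cP_V[R]$ vanishes unless $R\le4kV$. Since $\sigma>\frac2{5-3\gamma}$, there is $\eta\in(0,\frac29]$ such that
\[
\max\Big\{0,\ \gamma-1+\frac2{3\sigma}\Big\}=\frac23-3\eta .
\]
At the times when $\cP_V[R]\ne0$, we therefore have
\[
Z^{\gamma-1}A^{2/3}=R^{\gamma-1+\frac2{3\sigma}}\lesssim V^{\frac23-3\eta}.
\]
Combining Lemmas~\ref{l.entropy} and~\ref{l.pair} with \eqref{e.basic} and \eqref{e.count}, we obtain
\begin{equation}\label{e.final}
\int_0^t\cP_V[Z]\dd\tau\lesssim\Big(KV^{-3\eta}+\frac{\log V}K+\frac1V\Big)V^{-k}X .
\end{equation}
The choice $K=V^{2\eta}$ proves the proposition with $V_1=2$.

\emph{Case 2: $\Omega=\T^3$.} Let $V_1=8R_1$ and $\eta=1/6$. If $v\in\Sigma_V'$ and $|v_*|\le R_1$, then $|z|\ge\jap v/2$. The lower bound in \eqref{e.hyptorus} thus gives $V^{k+\gamma}m_V\lesssim\cD$, and so
\[
\int_0^tm_V\dd\tau\lesssim V^{-k-\gamma}X .
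\]
Take $Z=V^{5/6}$. Since $A$ is bounded, $Z^{\gamma-1}A^{2/3}$ times the right side of \eqref{e.count} is at most
\[
CV^{\frac{1-\gamma}6-\frac23}V^{-k}X\le CV^{-3\eta}V^{-k}X .
\]
Hence \eqref{e.final} holds again, and we take $K=V^{2\eta}$. The pairs with $|z|<Z$ are estimated directly:
\[
\cP_V[R]\le\cP_V[Z]+AZ^{1+\gamma}V^{-1}m_V\le\cP_V[Z]+CV^{\gamma-\eta}m_V .
\]
The time integral of the last term is at most $CV^{-k-\eta}X$. \qed

\section{Putting everything together}\label{s.put}
\subsection{Moments and \texorpdfstring{$L^p$}{Lp} norms}
\begin{proposition}\label{p.moments}
For all $k\ge0$ and $1\le p<\infty$,
\[
\sup_{t<T}\iint\jap v^kf^p\dd v\dd x\lesssim1 .
\]
\end{proposition}
\begin{proof}
Let $k\ge12$. Integrate Lemma~\ref{l.povzner} and the case $p=2$ of \eqref{e.Lp} in time, and note that $M_{12}\le M_k$. This gives
\[
X(t)\le C+C\int_0^tA^qX\dd\tau+C\sum_VV^k\int_0^t\cP_V[R]\dd\tau .
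\]
By Proposition~\ref{p.error}, we can choose $V_0$, independent of $t$, such that the terms with $V>V_0$ contribute at most $X(t)/2$. For $V\le V_0$ we use $\cP_V[R]\lesssim V^\gamma Am_V\lesssim A$.

Since $X(t)$ is finite, we conclude that $X(t)\le C+C\int_0^tA^qX\dd\tau$. By Gr\"onwall's inequality, $X$ is bounded on $[0,T)$. Thus every moment is bounded, and \eqref{e.Lp} then bounds $\norm f_{L^p}$ for $2\le p<\infty$. The case $1\le p\le2$ follows by interpolation. To finish, use $\jap v^kf^p\le\jap v^{2k}f+f^{2p-1}$.
\end{proof}

\subsection{The pointwise bound}
Define
\[
\mu(t,x)=\int\jap v^3f\dd v,\qquad H(t,x)=\int\big(\jap v^6f+f^2\big)\dd v .
\]
Proposition~\ref{p.moments} and H\"older's inequality in $v$ show that $H\in L^\infty_tL^p_x$ for every $1\le p<\infty$. We have $\rho\le\mu\le H$ and $\mu^2\le\rho H$. Lemma~\ref{l.ell} therefore gives $\bar a\ge c_0\rho^{11/2}(1+H)^{-9/2}I$, and
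\begin{equation}\label{e.coef}
\bar a\ge\lambda I,\qquad\lambda(t,x):=c_0\,\mu^{11}(1+H)^{-10},\qquad|\bar a|+|\bar b|+\bar c\lesssim\jap v^3\mu .
\end{equation}
The function $\lambda$ may vanish, but only where all the coefficients do.

\begin{proof}[Proof of Theorem \ref{t.main}]
We prove \eqref{e.main} for both choices of $\Omega$. Fix $v_0\in\R^3$ and $\ell>0$ such that $\fin\le\ell$ on $\Omega\times B_2(v_0)$. For $j\ge0$, let $\chi_j(v)\in[0,1]$ be a smooth cut-off that equals $1$ on $B_{1+2^{-j-1}}(v_0)$, is supported in the closure of $B_{1+2^{-j}}(v_0)$, and satisfies $|D^i\chi_j|\lesssim2^{ij}$ for $i=1,2$. Put
\[
\ell_j=(2-2^{-j})\ell,\qquad u_j=\chi_j(f-\ell_j)_+,\qquad Y_j=\int_0^T\!\!\iint\mu\,u_j^2,\qquad U_j=4^j\jap{v_0}^3Y_j .
\]
For a given $j$, write $u=u_{j+1}$, $N=\int u^2\dd v$ and $E=\int|\nabla u|^2\dd v$.

\emph{Step 1: the energy estimate.} Use \eqref{e.chain} with $\Phi(f)=(f-\ell_{j+1})_+^2$ and $\varphi=\chi_{j+1}^2$. Here
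\[
f\Phi'(f)-\Phi(f)=(f-\ell_{j+1})_+^2+2\ell_{j+1}(f-\ell_{j+1})_+ .
\]
On the support of $\chi_{j+1}$, the inequality $f>\ell_{j+1}$ implies $\ell\le2^{j+1}u_j$. By \eqref{e.coef}, the integrand on the right of \eqref{e.chain} is therefore bounded in absolute value by $C4^j\jap{v_0}^3\mu u_j^2$. Since $u(0)=0$, we get
\begin{equation}\label{e.energy}
\sup_{t<T}\int N\dd x+\int_0^T\!\!\iint\chi_{j+1}^2\Phi''(f)\,\bar a\nabla f\cdot\nabla f+\int_0^T\!\!\int\lambda E\lesssim U_j .
\end{equation}

\emph{Step 2: gain of integrability.} Apply Lemma~\ref{l.ci} to $G=u^2$ with $V=1$, and let $t_1\to T$. The identity \eqref{e.chain} with $\varphi=\chi_{j+1}^2\xi$, together with \eqref{e.energy}, shows that $\bar m+\int_0^Ts\lesssim U_j$. Hence $\iint(\det S)^{1/3}\dd x\dd t\lesssim U_j^{4/3}$.

For any unit vector $n$, an integration by parts gives
\[
N=-2\int\big((v-\bar v)\cdot n\big)\,u\,(n\cdot\nabla u)\dd v\le2(n\cdot\Gamma n)^{1/2}E^{1/2}.
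\]
By \eqref{e.det}, we then have $\det S\gtrsim N^7/E^3$ wherever $N>0$. The Cauchy--Schwarz inequality now gives
\begin{equation}\label{e.gain}
\iint\lambda^{1/2}N^{7/6}\dd x\dd t\lesssim\Big(\iint(\det S)^{1/3}\Big)^{1/2}\Big(\iint\lambda E\Big)^{1/2}\lesssim U_j^{7/6}.
\end{equation}

\emph{Step 3: iteration.} Let $\epsilon=1/100$. We have $u_{j+2}^2\le(2^{j+2}/\ell)^{2\epsilon}u^{2+2\epsilon}$, and the Gagliardo--Nirenberg inequality gives $\int u^{2+2\epsilon}\dd v\lesssim N^{1-\epsilon/2}E^{3\epsilon/2}$. Where $\mu>0$, write
\[
\mu N^{1-\frac\epsilon2}E^{\frac{3\epsilon}2}
=(\lambda E)^{\frac{3\epsilon}2}\,\big(\lambda^{\frac12}N^{\frac76}\big)^{12\epsilon}\,N^{1-\frac{29\epsilon}2}\,\big(\mu^{100}\lambda^{-\frac{15}2}\big)^{\epsilon}.
\]
The four outer exponents add up to $1$. Moreover,
\[
\mu^{100}\lambda^{-15/2}\lesssim H^{35/2}(1+H)^{75},
\]
which is integrable on $[0,T)\times\Omega$. H\"older's inequality in $(t,x)$, with \eqref{e.energy} and \eqref{e.gain}, gives
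\[
Y_{j+2}\lesssim(2^j/\ell)^{2\epsilon}U_j^{1+\epsilon},\qquad\text{and hence}\qquad U_{j+2}\le C\,8^j\jap{v_0}^3\ell^{-2\epsilon}U_j^{1+\epsilon}.
\]
It follows that $U_{2j}\to0$ provided that $U_0\le c_1\ell^2\jap{v_0}^{-300}$, where $c_1>0$ does not depend on $v_0$ or $\ell$. In that case \eqref{e.energy} shows that $f\le2\ell$ on $[0,T)\times\Omega\times B_1(v_0)$.

Finally, by Proposition~\ref{p.moments}, for every $m\ge0$,
\[
U_0\lesssim\jap{v_0}^3\norm\mu_{L^2_{t,x}}\Big(\int_0^T\!\!\int_\Omega\int_{B_2(v_0)}f^4\Big)^{1/2}\le C(m)\jap{v_0}^{-2m-300}.
\]
Both conditions on $\ell$ are therefore met by $\ell=C_m\jap{v_0}^{-m}$, with $C_m$ large and independent of $v_0$. This proves \eqref{e.main}.
\end{proof}

\subsection{Regularity and continuation}
\begin{proof}[Proof of Corollary \ref{c.main}]
If $\norm{\rho(t)}_{L^\infty}\le C(T-t)^{-1/q}$ for some $q>q_\gamma$, then \eqref{e.hyp} holds for every exponent in $(q_\gamma,q)$. This proves (1).

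For (2), the bound \eqref{e.main} shows that $\mu$ and $H$ are bounded. We first prove that $\rho$ is locally bounded below. For $L>0$ let
\[
\phi=\delta e^{-Bt}\big(L+T-t-\jap x\big)_+^2\,w_+^3,\qquad w=1-\nu t-|v|^2,\qquad\nu=\frac1{2T}.
\]
Where $\phi>0$ we have $|v|<1$, so $\Tr(t+\jap x)\ge0$. On this set,
\[
\frac{w^2}\phi\big(\Tr\phi-\bar a:D^2_v\phi\big)\le-Bw^2-3\nu w+6w\tr\bar a-24\,v\cdot\bar av .
\]
The right side is nonpositive if $\tr\bar a\le\nu/2$. Otherwise \eqref{e.coef} gives $\bar a\ge\lambda_0I$ for a fixed $\lambda_0>0$. Since $|v|^2\ge\frac12-w$, the right side is then nonpositive for small $w$, and hence for all $w>0$ once $B$ is large.

Choose $\delta>0$ so that $\phi(0)\le\fin$. Since $\Tr f\ge\bar a:D_v^2f$ and $\phi$ has compact support, the comparison principle gives $f\ge\phi$. As $L$ is arbitrary, $\rho$ is bounded below on compact sets, uniformly in $t<T$.

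By \eqref{e.coef}, $f$ now solves
\[
\Tr f=\nabla\cdot(\bar a\nabla f)-\bar b\cdot\nabla f+\bar cf
\]
with bounded coefficients and uniformly elliptic $\bar a$, on compact sets in $(x,v)$ and uniformly in $t<T$. Bounded solutions of such equations satisfy an interior H\"older estimate that depends only on these bounds \cite{GIMV19}. We apply it on kinetic cylinders whose top time tends to $T$, and (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.torus}]
The bound \eqref{e.main} was proved above. Together with \eqref{e.hyptorus}, it shows that $f$ is bounded and that, on $[0,T)\times\T^3$,
\[
\rho_0\le\rho\le\rho_1,\qquad\int\jap v^{2+\gamma}f\dd v\le C,\qquad\int f\log f\dd v\le C .
\]
Snelson \cite{Sn20} proved that a bounded solution with these properties is smooth for positive times, and that it and its derivatives have Gaussian decay in $v$, uniformly on $[T/2,T)$.

Hence $f$ extends smoothly to $t=T$, and $e^{\jap v}f(T)\in H^{10}(\T^3\times\R^3)$. For nonnegative data in this space, the local existence theorem of \cite{Ch23}, in the periodic form used in \cite{ST24}, provides a classical solution on some interval $[T,T+\tau]$. This solution continues $f$.
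\end{proof}

\end{document}
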